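\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,thm-restate,paralist,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\df}{\mathrm{d}_F}
\newcommand{\algo}[2]{\begin{center}\fbox{\parbox{0.95\textwidth}{\textbf{#1}\par\smallskip #2}}\end{center}}

\title{Optimal data structures for short queries\\ under the continuous Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distance oracles for polygonal curves in $\RR^d$, for constant $d$, under the continuous Fr\'echet distance. The input is an arbitrary curve with $m$ vertices, and a query asks for the distance between one of its subcurves and a curve with $k\ll m$ vertices. For $d\ge2$, a $(1+\eps)$-approximation with near-linear space and polylogarithmic query time was known only for $k=2$ (Driemel and Har-Peled, 2013). For larger $k$, one had to accept a constant approximation factor or space $m^{\Omega(k)}$. We close this gap for every $k$.

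Our oracle is deterministic, has size $m\cdot\OO(1/\eps)^{dk}\log\eps^{-1}$, is built in time linear in $m$, and answers queries in time $\OO(k^3\eps^{-2}\log m)$. It can be maintained under changes to the input curve. A variant has size $\OO(m)$ and learns $k$ and $\eps$ only from the query, at an additional cost of $\eps^{-\OO(k)}$ in the query time. For fixed $k\ge5$ and $\eps$, the dependence on $m$ is optimal. Already in the plane, every approximation factor below $3$ requires as much space as the input, up to a constant factor, and $\Omega(\log m)$ algebraic operations per query. An exponential dependence on $k$ is necessary under the Orthogonal Vectors Hypothesis.
\end{abstract}

\section{Introduction}

A long trajectory is usually recorded once and compared many times. One would therefore like to preprocess it so that later comparisons do not have to read it again. A data structure for this task is called a \emph{distance oracle}. We consider oracles for the Fr\'echet distance in the regime of short queries: the stored curve has $m$ vertices, while the query is a rough outline with $k\ll m$ vertices.

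The distance comes in two versions. The discrete version matches vertices to vertices, and for it this regime is well understood. Driemel, Psarros and Schmidt~\cite{DPS19} obtained a $(1+\eps)$-approximate oracle whose size does not depend on $m$. Their idea is to replace the input by a coarse proxy curve, to lay exponential grids around the vertices of the proxy, and to precompute the answers for all short curves on these grids. They also showed that such tables can be composed along a concatenation of curves.

The continuous version, which is the classical one~\cite{AG95}, also matches the points in the interior of edges. Here a query vertex may lie anywhere along a long edge of the proxy, so no bounded set of grid curves represents all queries. Driemel and Har-Peled~\cite{DH13} gave a $(1+\eps)$-approximate oracle of linear size for queries consisting of a single segment, and a constant-factor oracle for general $k$. This left the following question, which to our knowledge was open even for $k=3$ in the plane.
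\begin{quote}
\emph{Is there a $(1+\eps)$-approximate oracle for the continuous Fr\'echet distance, of near-linear size and with polylogarithmic query time, for query curves with any fixed number of vertices?}
\end{quote}

We answer this question affirmatively, with optimal dependence on $m$. The obstacle described above is real, since we show that no oracle of sublinear size achieves a factor below $3$. However, it is also local. For any one query, only a few nodes on each level of a balanced tree over the input are affected by it. All other nodes can be handled by tables in the style of~\cite{DPS19}.

\subsection{Preliminaries}

The dimension $d$ is a constant, and constants in $\OO(\cdot)$ may depend on it. A \emph{curve} with vertices $p_1,\dots,p_m\in\RR^d$ is the piecewise linear map $P:[1,m]\to\RR^d$ with $P(i)=p_i$. We write $\XX^d_m$ for the set of these curves. Vertices may repeat, so a curve with fewer vertices can be padded. We write $P[\sigma,\tau]$ for a subcurve and $\circ$ for concatenation. Subcurves are \emph{disjoint} if their parameter intervals have disjoint interiors. Throughout, $k\ge2$ and $0<\eps\le1/2$.

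\begin{definition}[Fr\'echet distance]
A \emph{matching} of curves $X$ and $Y$ is a pair $f,g$ of continuous non-decreasing surjections from $[0,1]$ to their parameter intervals. Its cost is $\max_t\|X(f(t))-Y(g(t))\|$. The Fr\'echet distance $\df(X,Y)$ is the minimum cost of a matching.
\end{definition}

\begin{definition}[Distance oracle]
A $c$-approximate oracle for $P\in\XX^d_m$ receives $Q\in\XX^d_k$ and parameters $\sigma\le\tau$, each given by an edge and a position on it. It returns a value $d'$ with
\[
\df(P[\sigma,\tau],Q)\le d'\le c\cdot\df(P[\sigma,\tau],Q).
\]
\end{definition}

We work in the real RAM with arithmetic, square roots and comparisons. We do not use the floor function on reals. Alt and Godau~\cite{AG95} compute the distance between curves with $m$ and $k$ vertices in time $\OO(mk\log(mk))$. Their decision procedure sweeps the free-space diagram and spends $\OO(k)$ time on the column of each edge of the first curve. Besides the triangle inequality, we use the following standard facts.

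\begin{observation}\label{obs:basic}
\begin{compactenum}[(i)]
\item Moving each vertex of a curve by at most $\delta$ yields a curve within Fr\'echet distance $\delta$.
\item $\df(X_1\circ X_2,Y_1\circ Y_2)\le\max\{\df(X_1,Y_1),\df(X_2,Y_2)\}$.
\item A matching of $X$ and $Y$ of cost at most $r$ assigns to disjoint subcurves of $X$ disjoint subcurves of $Y$, each within distance $r$ of its partner. A partition of $X$ is assigned a partition of $Y$.
\end{compactenum}
\end{observation}

\begin{definition}[Chord and bend]
The \emph{chord} $\overline X$ of a curve $X$ is the segment from its first to its last point. The \emph{bend} of $X$ is $b(X)=\df(X,\overline X)$. A \emph{bend estimate} is a number $e$ with $b(X)\le e\le2b(X)$.
\end{definition}

The following elementary lemma is proved in Appendix~\ref{app:bend}.

\begin{restatable}{lemma}{lemBend}\label{lem:bend}
A bend estimate of a curve with $n$ vertices can be computed in time $\OO(n)$.
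\end{restatable}

\subsection{Previous work}

\begin{table}[tb]\centering\small
\def\arraystretch{1.25}
\caption{Oracles for the continuous Fr\'echet distance. The input has $m$ vertices, the query has $k$ vertices, and $d$ is constant. The sixth row is a near-neighbor structure applied to a single curve.}\label{tab:overview}
\smallskip
\begin{tabular}{|c|c|c|l|}\hline
Space & Query & Approx. & Comments\\\hline\hline
$\OO(k)$ & $\OO(k^2\log k)$ & $3$ & whole curve, simplification\\
$\OO((\eps^{-d}\log\frac1\eps)^2m)$ & $\OO(\eps^{-2}\log m\log\log m)$ & $1+\eps$ & $k=2$, \cite{DH13}\\
$\OO(m\log m)$ & $\OO(k^2\log m\log(k\log m))$ & $\OO(1)$ & \cite{DH13}\\
$\OO(m\log m)$ & $\OO(k^2\log^2m)$ & exact & $d=1$, \cite{BD24}\\
$(km)^{\mathrm{poly}(k)}$ & $\mathrm{poly}(k)\log m$ & exact & \cite{CH24}\\
$(m/\eps)^{\OO(k)}$ & $\eps^{-\OO(k)}\log m$ & $1+\eps$ & $d\le3$, fixed radius, \cite{CH23}\\\hline\hline
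$m\cdot\OO(\frac1\eps)^{dk}\log\frac1\eps$ & $\OO(k^3\eps^{-2}\log m)$ & $1+\eps$ & Thm.~\ref{thm:main}\\
$m\cdot(k/\eps)^{\OO(k)}$ & $\OO(k^3\eps^{-2}\log m)$ & $1+\eps$ & dynamic, Thm.~\ref{thm:dynamic}\\
$\OO(m)$ & $\OO(k^3\eps^{-2}\log m)+\eps^{-\OO(k)}$ & $1+\eps$ & all $k$ and $\eps$, Thm.~\ref{thm:universal}\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:overview} collects the known bounds, and Blank~\cite{Blank26} gives a recent account. The closest earlier work is that of Driemel and Har-Peled~\cite{DH13}. They store the input in a balanced tree and keep, at each node, a table for segment queries on exponential grids around the two endpoints. For longer queries they compare the query with a simplification of the subcurve, which loses a constant factor. For queries against the whole curve, the factor $3$ is obtained by storing an optimal $k$-vertex simplification $P'$ and returning $\df(P,P')+\df(P',Q)$, see~\cite{DPS19}.

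More accurate answers are known under restrictions. These include segment queries in the plane~\cite{BHOSSS22}, one-dimensional curves~\cite{BD24}, queries with long edges~\cite{GMMW19}, and $c$-packed inputs~\cite{GSW23}. Without restrictions, Cheng and Huang obtain an exact oracle by algebraic methods~\cite{CH24}, and a $(1+\eps)$-approximate near-neighbor structure~\cite{CH23}. In both, $k$ appears in the exponent of $m$. For near-neighbor searching among many planar curves with a factor below $3$, Bringmann et al.~\cite{BDNP22} show that this dependence of the preprocessing time is conditionally necessary if queries are to take strongly sublinear time in the number of curves. Our results show that oracles are not subject to this barrier.

For the discrete distance, Filtser and Filtser~\cite{FF21} reduced the size of the oracle of~\cite{DPS19} to $\OO(1/\eps)^{dk}\log\eps^{-1}$ and added subcurve queries. Recent algorithms for a single pair of curves~\cite{Blank26,HO26,HWZ26} are faster than quadratic, but in general dimension their approximation factors exceed $3$ and they read both curves.

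\subsection{Our results}

\subsubsection{Distance oracles}

Our main result is the following. For fixed $k$ and $\eps$, it gives linear space, linear preprocessing time and logarithmic query time. Even for $k=2$ it removes a factor $\log\log m$ from the query time of~\cite{DH13}.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Given $P\in\XX^d_m$, $k$ and $\eps$, one can deterministically build, in time $m\cdot(k/\eps)^{\OO(k)}$, a $(1+\eps)$-approximate oracle of size $m\cdot\OO(1/\eps)^{dk}\log\eps^{-1}$. For any subcurve of $P$ and any $Q\in\XX^d_k$, the query time is $\OO(k^3\eps^{-2}\log m)$.
\end{restatable}

The construction proceeds bottom-up, so it also supports changes to the input.

\begin{restatable}{theorem}{thmDynamic}\label{thm:dynamic}
The oracle of Theorem~\ref{thm:main} can be maintained under insertions, deletions and relocations of vertices of $P$, with the same query time, space $m\cdot(k/\eps)^{\OO(k)}$, and worst-case update time $(\eps^{-1}\log m)^{\OO(k)}$.
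\end{restatable}

Finally, the exponential term can be moved from the space to the query time. One data structure of linear size then serves all query lengths and all precisions.

\begin{restatable}{theorem}{thmUniversal}\label{thm:universal}
Fix a constant $\gamma\in(0,1]$. Given only $P\in\XX^d_m$, one can deterministically build a data structure of size $\OO(m)$ in time $\OO(m^{1+\gamma})$. Given any subcurve of $P$, any $k$, any $Q\in\XX^d_k$ and any $\eps$, it returns a $(1+\eps)$-approximation of their distance in time $\OO(k^3\eps^{-2}\log m)+\eps^{-\OO(k)}$.
\end{restatable}

Section~\ref{sec:results} contains the proofs of all three theorems.

\subsubsection{Techniques I}

We take three components from~\cite{DPS19}: tables of query representatives around a proxy, dynamic programming over partitions of the query, and merge-and-reduce~\cite{BS80}. We place the tables in a balanced tree as in~\cite{DH13}, and use one grid per distance scale as in~\cite{FF21}. The proxy of a node is just its chord.

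Such a table fails in two situations. The subcurve may be far from its chord, or the query may have a vertex near the middle of a long chord. Our main observation is that, at any scale $R$ which is at least the true distance, only $\OO(k^2)$ nodes of each height are in either situation. The reason is that the stored curve follows the query, and the query has only $k$ corners and passes through any ball fewer than $k$ times. We split exactly these nodes. The result is a partition into $\OO(k^2\log m)$ pieces, adapted to the query, whose tables can be composed.

Two further steps give the optimal dependence on $m$. We find the scale $R$ by two rounds of a simplification procedure that needs no search for an error threshold. We fill the tables by querying the part of the oracle that has already been built. Here height $h$ is allowed an error of $\OO(\eps/h^2)$, a schedule familiar from streaming coresets~\cite{AHV04}.

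\subsubsection{Lower bounds}

The next two theorems hold in the plane and for queries against the whole curve. Both are proved in Section~\ref{sec:lower}.

\begin{restatable}{theorem}{thmSpace}\label{thm:space}
Let $c<3$. A deterministic $c$-approximate oracle for queries in $\XX^2_5$ must store $\Omega(m\log m)$ bits for some curve in $\XX^2_m$ with integer coordinates of size $\OO(m^2)$. Moreover, there is a curve in $\XX^2_m$ for which every algebraic computation tree answering these queries has depth $\Omega(\log m)$.
\end{restatable}

Thus $3$ is the exact threshold for sublinear space, and the bounds of Theorem~\ref{thm:main} are optimal in $m$ for $k\ge5$ and $d\ge2$. The Orthogonal Vectors Hypothesis (OVH)~\cite{Wil05} states that for every $\delta>0$ there is a constant $C$ such that no $\OO(N^{2-\delta})$-time algorithm decides whether two sets of $N$ vectors in $\{0,1\}^{C\log N}$ contain an orthogonal pair.

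\begin{restatable}{theorem}{thmOV}\label{thm:ov}
Assume OVH, and let $\lambda\ge1$ and $\delta\in(0,1)$ be constants. No $1.005$-approximate oracle for planar curves has preprocessing time $2^{o(k)}m^\lambda$ and query time $2^{o(k)}m^{1-\delta}$.
\end{restatable}

We do not claim that the factor $k^3\eps^{-2}$, or the base of the exponential terms, is optimal.

\subsubsection{Techniques II}

The lower bounds adapt known ideas. For Theorem~\ref{thm:space}, the input encodes a set by spikes along a line, and the query tests membership with one bump. Driemel and Psarros~\cite{DP21} and Bringmann et al.~\cite{BDNP22} use related encodings for cell-probe and conditional lower bounds. Theorem~\ref{thm:ov} follows Bringmann's reduction~\cite{Bri14}, specialized to a query that encodes a single vector.

\section{A distance table for one subcurve}\label{sec:table}

Fix a curve $X$ with endpoints $s,s'$ and bend estimate $e$, an integer $k$, and a \emph{resolution} $\eta\in(0,1/2]$.

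\paragraph{Grid construction}
If $e=0$, the table is empty. Otherwise, for $j=0,\dots,\lceil\log_2(4/\eta)\rceil$, let
\[
\rho_j=2^j\cdot\frac e4,\qquad w_j=\frac{\eta\rho_j}{\sqrt d},\qquad
\G_j=\{s,s'\}+\bigl(w_j\mathbb Z^d\cap[-12\rho_j,12\rho_j]^d\bigr).
\]
The \emph{representatives} of layer $j$ are the curves with between $2$ and $k$ vertices, all in $\G_j$. For each representative $Z$, the table stores a value $T(Z)$ with
\[
\df(X,Z)\le T(Z)\le\beta\cdot\df(X,Z),
\]
for some $\beta\ge1$. We call the table \emph{$\alpha$-accurate} if $\beta(1+100\eta)\le\alpha$. Each layer is stored as a trie over vertex sequences, with the children of a trie node in an array. Since $|\G_j|=\OO(1/\eta)^d$, the table has size $\OO(1/\eta)^{dk}\log\eta^{-1}$.

\paragraph{Query algorithm}
The table is used at scales $R$ with $\eta R<e\le4R$. A curve is \emph{admissible} at scale $R$ if it has between $2$ and $k$ vertices, each within distance $11R$ of $s$ or $s'$.

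\algo{\texttt{lookup}(admissible curve $Y$, scale $R$)}{
\begin{compactenum}
\item Let $j$ be the smallest index with $\rho_j\ge R$.
\item For each vertex of $Y$, pick an endpoint of $X$ within distance $11R$, and round the vertex to the grid of layer $j$ around that endpoint. Call the resulting curve $Z$.
\item \textbf{Return} $T(Z)+\eta R$.
\end{compactenum}}

\begin{lemma}\label{lem:lookup}
Let the table be $\alpha$-accurate and let $\eta R<e\le4R$. The returned value is at least $\df(X,Y)$. If $\df(X,Y)\le r$ for some $r\ge R/50$, then it is at most $\alpha r$. The time is $\OO(\log\eta^{-1})$ per vertex of $Y$.
\end{lemma}
\begin{proof}
We have $\rho_0\le R$, and the last radius is at least $e/\eta>R$. So $j$ exists and $R\le\rho_j<2R$. Rounding moves a vertex by at most $\eta\rho_j/2\le\eta R$, and the rounded vertex lies in $\G_j$. Hence $\df(Y,Z)\le\eta R$, and
\[
\df(X,Y)\le T(Z)+\eta R\le\beta\bigl(\df(X,Y)+2\eta R\bigr).
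\]
If $\df(X,Y)\le r$ and $R\le50r$, the right side is at most $\beta(1+100\eta)r\le\alpha r$. Each coordinate is rounded by binary search among $\OO(1/\eta)$ values.
\end{proof}

\paragraph{Result}
We now describe when the table is sufficient for all relevant parts of a query.

\begin{definition}\label{def:types}
With respect to a query $Q\in\XX^d_k$ and a scale $R>0$, the curve $X$ is
\begin{compactitem}
\item \emph{straight} if $e\le\eta R$;
\item \emph{bent} if $e>4R$;
\item \emph{exposed} if $\eta R<e\le4R$, and $\overline X$ is longer than $12R$ and passes within distance $5R$ of a vertex of $Q$;
\item \emph{covered} otherwise.
\end{compactitem}
A segment has $e=0$. It is always straight and needs no table.
\end{definition}

\begin{lemma}\label{lem:covered}
If $X$ is covered and $\df(X,Q[x,y])\le R$, then every vertex $q_i$ of $Q$ with $x\le i\le y$ is within distance $11R$ of $s$ or $s'$.
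\end{lemma}
\begin{proof}
Such a vertex is within $R$ of a point of $X$, and hence within $R+e\le5R$ of $\overline X$. As $X$ is not exposed, $\overline X$ has length at most $12R$. Every point of $\overline X$ is therefore within $6R$ of an endpoint.
\end{proof}

\section{A distance oracle for all subcurves}\label{sec:oracle}

We store the edges of $P$, in order, in the leaves of a binary tree in which the heights of siblings differ by at most one. Leaves have height $0$, and the tree has height $\OO(\log m)$. We identify a node $v$ with the subcurve $P_v$ formed by its leaves. Nodes of equal height are disjoint subcurves. Each node stores its endpoints, its number of edges and a bend estimate $e(v)$. Inner nodes may also carry a table.

A subcurve $X=P[\sigma,\tau]$ is the concatenation of the maximal nodes contained in it and at most two partial edges, which we treat as leaves. We call these parts the \emph{roots} of $X$. They are found in time $\OO(\log m)$. There are $\OO(1)$ roots of each height, since the nodes among them hang off two search paths. Below, $X$ is given by its roots, $H\ge1$ bounds their heights, $Q$ has vertices $q_1,\dots,q_k$, and
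\[
r^*=\df(X,Q).
\]

\subsection{Composition properties}

We first show how to combine the tables of consecutive pieces. Unlike in the discrete case, the query can be cut at any of its points. For each edge of $Q$ we keep only the earliest cut found so far. This keeps rounding errors from accumulating along the pieces.

Given pieces $X_1,\dots,X_\ell$, a \emph{contact} is a pair $(j,i)$ such that $X_j$ is covered and $q_i$ is within distance $11R$ of an endpoint of $X_j$.

\begin{lemma}\label{lem:compose}
Let $X=X_1\circ\dots\circ X_\ell$, let $0<r^*\le R\le50r^*$, and let $\alpha\ge1$ and $\eta\in(0,1/2]$. Suppose that each piece is a segment or has an $\alpha$-accurate table of resolution at least $\eta$. Suppose also that each piece is straight or covered, and that there are $\kappa$ contacts. Then a value $d'$ with
\[
r^*\le d'\le\alpha(1+100\eta)\,r^*
\]
can be computed in time $\OO((\ell+\kappa)\,k\,\eta^{-2})$.
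\end{lemma}
\begin{proof}
Let $u_0$ be the first point of $X$. Let $u_j$ be the last point of $X_j$, and let $e_j$ be its bend estimate. Fix $r\in[R/50,R]$ and put $\bar r=\alpha(r+\eta R)$. For $1\le i<k$, define the \emph{window}
\[
W_{j,i}=\{y\in[i,i+1]:\|Q(y)-u_j\|\le r\}.
\]
It is an interval, and its image has length at most $2R$. In each non-empty window we place $\lceil2/\eta\rceil+1$ equally spaced \emph{portals}, including both ends. The images of consecutive portals are at most $\eta R$ apart.

\algo{\texttt{decide}($r$)}{
\begin{compactenum}
\item \textbf{If} $\|u_0-q_1\|>r$ or $\|u_\ell-q_k\|>r$, reject.
\item Set $x_{0,1}=1$, and set all other $x_{j,i}=\infty$.
\item \textbf{For} $j=1,\dots,\ell$:
\begin{compactenum}[(a)]
\item \textbf{If} $X_j$ is straight: for each $i'$, set $x_{j,i'}$ to the least $y\in W_{j,i'}$, if any, such that $\df(\overline{X_j},Q[x,y])\le r+e_j$ for some $x=x_{j-1,i}\le y$ with $i\le i'$.
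\item \textbf{If} $X_j$ is covered: for all $i\le i'$ with $x=x_{j-1,i}<\infty$, and each portal $y'$ of $W_{j,i'}$, let $y=\max\{x,y'\}$ and $Y=(Q(x),q_{i+1},\dots,q_{i'},Q(y))$. If $y\in W_{j,i'}$, $Y$ is admissible, and \texttt{lookup}$(Y,R)\le\bar r$ in the table of $X_j$, set $x_{j,i'}=\min\{x_{j,i'},y\}$.
\end{compactenum}
\item Accept if and only if $x_{\ell,k-1}<\infty$.
\end{compactenum}}

\emph{Acceptance implies $r^*\le\bar r$.} Every finite $x_{j,i}$ lies in $W_{j,i}$. We claim that each step from $x$ to $y$ satisfies $\df(X_j,Q[x,y])\le\bar r$. In case (b) this follows from Lemma~\ref{lem:lookup}. In case (a) the distance is at most $r+2e_j$. Here either $e_j=0$, or $e_j\le\eta_jR\le50\eta_jr$, where $\eta_j$ is the resolution of the table of $X_j$. In both cases $r+2e_j\le\alpha r$.

By induction, $\df(X,Q[1,x_{\ell,k-1}])\le\bar r$. The remainder of $Q$ is a segment with both ends within distance $r$ of $u_\ell$, so it can be matched to $u_\ell$.

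\emph{If $r^*\le r$, the algorithm accepts.} Step 1 does not reject. By Observation~\ref{obs:basic}(iii), there are $1=y_0\le y_1\le\dots\le y_\ell=k$ with $\df(X_j,Q[y_{j-1},y_j])\le r$. Let $i_j=\min\{\lfloor y_j\rfloor,k-1\}$, so that $y_j\in W_{j,i_j}$. We show by induction that $x_{j,i_j}\le y_j$. This holds for $j=0$.

Let $j\ge1$ and $x=x_{j-1,i_{j-1}}\le y_{j-1}$. Both $x$ and $y_{j-1}$ lie in the same window, so all of $Q[x,y_{j-1}]$ is within distance $r$ of $u_{j-1}$. Therefore
\begin{equation}\label{eq:step}
\df(X_j,Q[x,y_j])\le r.
\end{equation}
If $X_j$ is straight, then $y_j$ satisfies the condition in (a), and we are done.

If $X_j$ is covered, let $y'$ be the last portal of $W_{j,i_j}$ with $y'\le y_j$, and let $y=\max\{x,y'\}$. Then $y'\le y\le y_j$, so $y\in W_{j,i_j}$. The curve $Q[y,y_j]$ is a segment of length at most $\eta R$. Hence \eqref{eq:step} gives $\df(X_j,Q[x,y])\le r+\eta R$. The curve $Y=Q[x,y]$ is admissible: its ends lie in windows, and Lemma~\ref{lem:covered} applied to \eqref{eq:step} handles its inner vertices. By Lemma~\ref{lem:lookup}, the lookup returns at most $\bar r$. Thus $x_{j,i_j}\le y\le y_j$.

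\emph{Computing the value.} Divide $[R/50,R]$ by equally spaced values $r_0<\dots<r_I=R$, where $I=\lceil1/\eta\rceil$. The value $r_I$ is accepted. Binary search finds an accepted $r_i$ such that $i=0$ or $r_{i-1}$ is rejected. In both cases $r_i\le r^*+\eta R$. We return $d'=\alpha(r_i+\eta R)$, which satisfies
\[
r^*\le d'\le\alpha(r^*+2\eta R)\le\alpha(1+100\eta)r^*.
\]

\emph{Running time.} Step (a) is the sweep of one column of a free-space diagram, started from the points $x_{j-1,i}$. The reachable part of each cell boundary is an interval, and all these intervals are found in time $\OO(k)$~\cite{AG95}.

In step (b), fix $i$. We walk down the trie along $Q(x),q_{i+1},q_{i+2},\dots$ and stop at the first vertex that violates admissibility. Each portal costs one further trie step. This makes $\OO(k/\eta)$ steps if $(j,i+1)$ is a contact, and $\OO(1/\eta)$ steps otherwise. One call of \texttt{decide} therefore takes time $\OO((\ell+\kappa)k\eta^{-1}\log\eta^{-1})$. There are $\OO(\log\eta^{-1})$ calls.
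\end{proof}

\subsection{Curve simplification at query time}

Next we compute the scale $R$. This step uses only the bend estimates. It rests on a standard fact about simplifications, compare~\cite{AHMW05,DH13}.

\begin{lemma}\label{lem:fewbent}
If $\df(X,Q)\le r$, then any family of disjoint subcurves of $X$ has at most $k-2$ members of bend greater than $2r$.
\end{lemma}
\begin{proof}
Consider the partners of the members under an optimal matching. Each inner vertex of $Q$ lies in the interior of at most one partner. Every partner without such a vertex is a segment $S$. The corresponding member is within distance $r$ of $S$, and so is its chord, by Observation~\ref{obs:basic}(i). Its bend is thus at most $2r$.
\end{proof}

\algo{\texttt{coarsen}(roots of $X$, $k$)}{
\begin{compactenum}
\item Let $L$ be the list of roots.
\item \textbf{For} $h=H,\dots,1$: among the nodes of height $h$ in $L$, take the $k-1$ with the largest bend estimates (all of them, if there are fewer). Replace each by its two children.
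\item \textbf{Return} the concatenation $X'$ of the chords of the nodes in $L$, and $\delta=\max_{v\in L}e(v)$.
\end{compactenum}}

\begin{lemma}\label{lem:coarsen}
The curve $X'$ has $\OO(kH)$ vertices, and $\df(X,X')\le\delta\le4r^*$. Given the bend estimates, the running time is $\OO(kH)$.
\end{lemma}
\begin{proof}
At most $k-1$ nodes of each height are split. This bounds the size, and with linear-time selection also the time. Observation~\ref{obs:basic}(ii) gives $\df(X,X')\le\delta$.

Leaves have $e(v)=0$. If an inner node $v$ remains in $L$, then $k-1$ disjoint nodes with estimates at least $e(v)$ were split. By Lemma~\ref{lem:fewbent}, one of them has bend at most $2r^*$. Hence $e(v)\le4r^*$.
\end{proof}

Computing $\df(X',Q)$ exactly would cost an extra factor $\log\log m$. We avoid it by coarsening a second time.

\begin{lemma}\label{lem:scale}
A value $R$ with $r^*\le R\le50r^*$ can be computed in time $\OO(k^3H)$.
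\end{lemma}
\begin{proof}
Compute $X'$ and $\delta$ as above. Then $\df(X',Q)\le5r^*$, and $X'$ has $N=\OO(kH)$ edges. Build a tree over these edges by repeated halving, and run \texttt{coarsen} on its root. Compute the bend estimate of a node by Lemma~\ref{lem:bend} when it enters the list. Fewer than $k$ nodes of height $h$ are split, and each has at most $2^h$ edges. So this takes time $\OO(kN)$.

We obtain a curve $X''$ with $\OO(k\log(kH))$ vertices and a value $\delta'$ with $\df(X',X'')\le\delta'\le20r^*$. In particular, $\df(X'',Q)\le25r^*$. We compute this distance exactly, in time $\OO(k^2\log^2(kH))$, and return
\[
R=\delta+\delta'+\df(X'',Q).
\]
Then $R\le49r^*$, and $R\ge r^*$ by the triangle inequality.
\end{proof}

\subsection{The main algorithm---assembling the parts}

The query algorithm finds the scale, refines the roots until every piece can be handled, and composes the pieces. Each node is classified according to Definition~\ref{def:types}, using the resolution of its own table.

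\algo{\texttt{query}(roots of $X$, $Q$, $\alpha$, $\eta$)}{
\begin{compactenum}
\item Compute $R$ by Lemma~\ref{lem:scale}. \textbf{If} $R=0$, \textbf{return} $0$.
\item Let $L$ be the list of roots.
\item \textbf{While} $L$ contains an inner node that has no table, is bent, or is exposed, replace it by its two children.
\item \textbf{Return} the value of Lemma~\ref{lem:compose} for the pieces in $L$.
\end{compactenum}}

\subsection{Analysis}

Lemma~\ref{lem:fewbent} bounds the number of bent nodes. For the exposed nodes we use a packing argument, of the kind known for $c$-packed curves~\cite{DHW12}. It needs no assumption on $P$, because the packing property is supplied by the query.

\begin{lemma}\label{lem:fewlong}
Let $\df(X,Q)\le R$ with $R>0$, and let $q$ be a point. Any family of disjoint subcurves of $X$ has at most $9k$ members that have a chord longer than $12R$ and contain a point within distance $11R$ of $q$.
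\end{lemma}
\begin{proof}
Take such a member and a point $p$ on it with $\|p-q\|\le11R$. One of its endpoints is more than $6R$ away from $p$. Walk from $p$ towards that endpoint until the distance to $p$ first equals $6R$. This gives a subcurve within distance $17R$ of $q$ whose ends are $6R$ apart.

Under a fixed optimal matching, its partner in $Q$ has length at least $4R$ and lies in the ball of radius $18R$ around $q$. The partners obtained from different members are disjoint. Each edge of $Q$ has length at most $36R$ inside the ball. So there are at most $36Rk/(4R)=9k$ members.
\end{proof}

In the following theorem, the parameter $h_0$ trades space against query time.

\begin{theorem}\label{thm:general}
Let $\alpha\ge1$, $\eta\in(0,1/2]$ and $h_0\ge1$. Suppose that, in the subtrees of the roots of $X$, exactly the nodes of height at least $h_0$ have tables for $k$-vertex curves. Suppose that these tables are $\alpha$-accurate and have resolution at least $\eta$. Then \texttt{query} returns a value $d'$ with $r^*\le d'\le\alpha(1+100\eta)r^*$ in time
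\[
\OO\bigl(k^3\eta^{-2}(H+2^{h_0})\bigr).
\]
\end{theorem}
\begin{proof}
If $R=0$ then $r^*=0$. Otherwise, every piece in the final list is a segment, or has a table and is straight or covered. So Lemma~\ref{lem:compose} applies and gives the bound on $d'$. It remains to count pieces and contacts.

Fix a height $h\ge h_0$. A bent node has bend greater than $2R$, so there are at most $k$ bent nodes of height $h$ by Lemma~\ref{lem:fewbent}. An exposed node has a chord longer than $12R$, and contains a point within distance $5R+4R$ of a vertex of $Q$. Applying Lemma~\ref{lem:fewlong} to each vertex shows that there are at most $9k^2$ exposed nodes of height $h$. Hence $\OO(k^2)$ nodes of height $h$ are split.

Nodes of height below $h_0$ are split down to their leaves. The maximal ones are roots, or children of split nodes of height $h_0$ or $h_0+1$. Their subtrees thus have $\OO(k^22^{h_0})$ nodes in total. Altogether $\OO(k^2(H+2^{h_0}))$ nodes enter the list, which also bounds $\ell$. Each is classified in time $\OO(k)$.

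A covered piece is a root, a child of a bent node, or a child of an exposed node. There are $\OO(kH)$ pieces of the first two kinds, and each has at most $k$ contacts. If a piece of the third kind has a contact with $q_i$, then its parent has a chord longer than $12R$ and contains a point within distance $11R$ of $q_i$. By Lemma~\ref{lem:fewlong}, there are at most $9k$ such parents for each $i$ and each height. Therefore $\kappa=\OO(k^2H)$. The running time now follows from Lemmas~\ref{lem:compose} and~\ref{lem:scale}.
\end{proof}

\subsection{Results}\label{sec:results}

We apply Theorem~\ref{thm:general} in two settings. In the first, $k$ and $\eps$ are known in advance. In the second, they arrive with the query.

\subsubsection{Linear preprocessing time and updates}

\thmMain*
\begin{proof}
Let $\alpha_0=1$, and for $h\ge1$ let
\[
\eta_h=\frac{\eps}{1200\,h^2},\qquad\alpha_h=\prod_{i=1}^h(1+100\eta_i)^2 .
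\]
Since $\sum_i i^{-2}<2$, we have $\alpha_h\le\exp(\eps/3)\le1+\eps/2$.

We process the inner nodes by increasing height. A node of height $h$ receives a bend estimate and an $\alpha_h$-accurate \emph{working table} of resolution $\eta_h$. Suppose that this has been done for all proper descendants of $v$, and let $h$ be the height of $v$. Their working tables are $\alpha_{h-1}$-accurate and have resolution at least $\eta_h$. We apply Theorem~\ref{thm:general} with the two children of $v$ as roots, with $h_0=1$, and with precision $\eta_h$. For any $Z$ with at most $k$ vertices, it approximates $\df(P_v,Z)$ from above within the factor
\[
\beta_h=\alpha_{h-1}(1+100\eta_h)\le1+\eps/2 .
\]
One such query, with $Z=\overline{P_v}$, gives the bend estimate. Further queries fill the working table, which is $\alpha_h$-accurate because $\beta_h(1+100\eta_h)=\alpha_h$. In the same way we fill a second table of resolution $\eta_1$, the \emph{query table} of $v$.

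Each of these queries takes time $\OO(k^3\eta_h^{-2}h)$, so processing $v$ takes time $(h/\eps)^{\OO(k)}$. A node of height $h$ has at least $(3/2)^h$ leaves, by the Fibonacci recurrence. The total time is therefore
\[
\sum_{h\ge1}m\,(2/3)^h\,(h/\eps)^{\OO(k)}=m\cdot(k/\eps)^{\OO(k)} .
\]

At the end we discard the working tables. The query tables have the claimed total size, and they are $\alpha$-accurate for $\alpha=(1+\eps/2)(1+\eps/12)$. We answer queries by Theorem~\ref{thm:general} with $\eta=\eta_1$, $h_0=1$ and $H=\OO(\log m)$. The approximation factor is $(1+\eps/2)(1+\eps/12)^2\le1+\eps$.
\end{proof}

\thmDynamic*
\begin{proof}
We keep the working tables, whose total size is bounded by the preprocessing time. We maintain the tree as an AVL tree. An update changes $\OO(1)$ leaves. Including rebalancing, it changes the subtrees of $\OO(\log m)$ nodes. The requirements on the data of a node depend only on its subcurve and its height, so the data of all other nodes remain valid. We recompute the affected nodes by increasing height as above, each in time $(\eps^{-1}\log m)^{\OO(k)}$.
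\end{proof}

\subsubsection{Linear space for all queries}

Most nodes of the tree are low. We can therefore afford to give a node more and larger tables as its height grows.

\thmUniversal*
\begin{proof}
Build the tree by repeated halving. A node of height $h$ then has at most $2^h$ edges, and there are at most $2m/2^h$ such nodes. Lemma~\ref{lem:bend} gives all bend estimates in time $\OO(m\log m)$.

Let $c\ge1$ be a constant such that a table for $k$-vertex curves of resolution $2^{-i}$, with $i\ge1$, has size at most $2^{cki}$. A node of height $h$ stores such a table for every pair $(k,i)$ with $cki\le\gamma h/2$. There are at most $h^2$ such pairs, so the total size is at most
\[
\OO(m)+\sum_{h\ge1}\frac{2m}{2^h}\,h^2\,2^{\gamma h/2}=\OO(m).
\]
We compute each entry exactly~\cite{AG95}. Since $k\le h$, this takes time $\OO(2^hh^2)$ per entry. The total time is $\OO(m^{1+\gamma/2}\log^5m)\subseteq\OO(m^{1+\gamma})$.

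Given a query, let $\eta=2^{-i}$ be the largest power of two that is at most $\eps/400$. The tables for $(k,i)$ are $(1+100\eta)$-accurate. They are present exactly at the heights $h\ge h_0=\lceil2cki/\gamma\rceil$, and we ignore all other tables. Theorem~\ref{thm:general} gives the approximation factor $(1+\eps/4)^2\le1+\eps$. Since $2^{h_0}=\eps^{-\OO(k)}$, it also gives the stated query time.
\end{proof}

\section{Lower bounds for short query curves}\label{sec:lower}

\subsection{Space and query time}

\thmSpace*
\begin{proof}
Let $n=\lfloor(m-2)/3\rfloor\ge2$. Choose an integer $L\ge3$ with $3L/\sqrt{L^2+4}>c$. Put $x_i=2Li$ for $1\le i\le n^2$, and $E=2L(n^2+1)$.

For a set $S\subseteq\{1,\dots,n^2\}$ of size $n$, the curve $P_S$ runs horizontally from $(0,1)$ to $(E,1)$. For each $i\in S$ it makes a spike, from $(x_i,1)$ down to $(x_i,-1)$ and back. It has $3n+2\le m$ vertices. For $x\in\RR$, let $Q_x$ have the vertices
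\[
(0,0),\quad(x-L,0),\quad(x,2),\quad(x+L,0),\quad(E,0).
\]

Suppose that $i\notin S$. Match the points of $P_S$ and $Q_{x_i}$ with equal first coordinate, and let $Q_{x_i}$ wait during each spike. The query has height in $[0,2]$ everywhere and height $0$ at all spikes. So $\df(P_S,Q_{x_i})\le1$.

Suppose that $i\in S$. The tip $(x_i,-1)$ has distance at least $L$ from the two horizontal edges of $Q_{x_i}$. It has distance $3L/\sqrt{L^2+4}$ from the lines through the other two edges. So $\df(P_S,Q_{x_i})>c$.

Hence the answer for $Q_{x_i}$ is at most $c$ if and only if $i\notin S$. The stored data determine $S$, which requires $\log_2\binom{n^2}{n}\ge n\log_2n$ bits for some $S$.

For the second claim, take $S=\{2,4,\dots,2n\}$. The set of $x\in\RR$ for which the answer for $Q_x$ is at most $c$ contains $x_1,x_3,\dots,x_{2n-1}$ and avoids $x_2,x_4,\dots,x_{2n}$. It thus has at least $n$ connected components. By Ben-Or's theorem~\cite{BenOr83}, a subset of $\RR$ accepted by an algebraic computation tree of depth $D$ has $2^{\OO(D)}$ components. So $D=\Omega(\log n)$.
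\end{proof}

\subsection{Dependence on the length of the query}

\thmOV*
\begin{proof}
\emph{Construction.} Let $A\subseteq\{0,1\}^D$ and $b\in\{0,1\}^D$. By appending a zero coordinate, we may assume that $D$ is odd. Put $\theta=1/100$ and $\xi_0=\xi_{D+1}=-1/2$. For $1\le j\le D$, let $\xi_j=1/2$ if $j$ is odd and $\xi_j=0$ if $j$ is even. Define
\[
u_j(a)=\bigl(\xi_j,\ \theta(1-a_j)\bigr),\qquad v_j=\bigl(\xi_j,\ 1+\theta b_j\bigr),
\]
as well as $s=(-1/2,0)$, $v_0=v_{D+1}=(-1/2,1)$ and $o=(0,0)$. The curve $P$ starts at $s$ and continues, for each $a\in A$, with the block $u_1(a),\dots,u_D(a),s$. The query is $Q=(o,v_0,\dots,v_{D+1},o)$.

\emph{An orthogonal pair gives distance at most $1$.} Let $a\in A$ be orthogonal to $b$. All of $P$ is within distance $1$ of $o$. Let $Q$ wait at $o$ until $P$ reaches the copy of $s$ before the block of $a$. Then move $Q$ to $v_0$, and traverse the block and $v_0,\dots,v_{D+1}$ in step. This costs at most $1$, since $\|u_j(a)-v_j\|=1+\theta(a_j+b_j-1)\le1$. Finish symmetrically.

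\emph{Distance at most $1.005$ gives an orthogonal pair.} Fix such a matching. While $Q$ is between $v_0$ and $v_{D+1}$, matched points differ vertically by at least $0.99$. They therefore differ horizontally by less than $1/5$. Let $z_0,\dots,z_D$ be points of $P$, in this order, that are matched to $v_0,\dots,v_D$.

The point $z_0$ has negative first coordinate, so it lies on an edge incident to a copy of $s$. This is not the last copy, because $z_1$ comes later and has positive first coordinate. Let $a$ be the vector of the following block. Write $u_j=u_j(a)$, and let $u_0$ and $u_{D+1}$ be the copies of $s$ around this block.

We claim that each $z_j$ lies on an edge incident to $u_j$. Suppose that this holds for some $j<D$. Between $z_j$ and $u_j$, the first coordinate of $P$ stays within $1/5$ of $\xi_j$. As $|\xi_{j+1}-\xi_j|\ge1/2$, the point $z_{j+1}$ comes after $u_j$. The first coordinate of $Q$ is monotone from $v_j$ to $v_{j+1}$. So between $z_j$ and $z_{j+1}$, the first coordinate of $P$ cannot move in the opposite direction by $2/5$ or more. This part of $P$ thus does not contain the whole edge $u_{j+1}u_{j+2}$, and $z_{j+1}$ comes before $u_{j+2}$. The claim follows.

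If $a_j=b_j=1$, then $v_j$ lies vertically above $u_j$ at distance $1+\theta$. Both edges at $u_j$ have slope at most $2\theta$ in absolute value. Hence
\[
\|v_j-z_j\|\ge\frac{1+\theta}{\sqrt{1+4\theta^2}}>1.005,
\]
a contradiction. So $a$ is orthogonal to $b$.

\emph{Reduction.} One oracle query thus decides whether $A$ contains a vector orthogonal to $b$. Given two sets of $N$ vectors of dimension $C\log N$, let $\mu=1/(2\lambda)$. Split the first set into groups of size $N^\mu$, build an oracle for each group, and query it with each vector of the second set. Here $m=N^{\mu+o(1)}$ and $2^{o(k)}=N^{o(1)}$. The total time is
\[
N^{1-\mu}\bigl(N^{1/2+o(1)}+N\cdot N^{\mu(1-\delta)+o(1)}\bigr)\le N^{2-\mu\delta+o(1)}
\]
for every $C$, contradicting OVH.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHMW05} P.~K. Agarwal, S.~Har-Peled, N.~H. Mustafa, and Y.~Wang. Near-linear time approximation algorithms for curve simplification. \emph{Algorithmica}, 42, 2005.
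\bibitem{AHV04} P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan. Approximating extent measures of points. \emph{J. ACM}, 51(4), 2004.
\bibitem{AG95} H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.}, 5, 1995.
\bibitem{BenOr83} M.~Ben-Or. Lower bounds for algebraic computation trees. In \emph{STOC}, 1983.
\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.
\bibitem{Blank26} L.~Blank. Fr\'echet distance in the imbalanced case. arXiv:2602.09551, 2026.
\bibitem{BD24} L.~Blank and A.~Driemel. A faster algorithm for the Fr\'echet distance in 1D for the imbalanced case. In \emph{ESA}, 2024.
\bibitem{Bri14} K.~Bringmann. Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails. In \emph{FOCS}, 2014.
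\bibitem{BDNP22} K.~Bringmann, A.~Driemel, A.~Nusser, and I.~Psarros. Tight bounds for approximate near neighbor searching for time series under the Fr\'echet distance. In \emph{SODA}, 2022.
\bibitem{BHOSSS22} M.~Buchin, I.~van der Hoog, T.~Ophelders, L.~Schlipf, R.~I. Silveira, and F.~Staals. Efficient Fr\'echet distance queries for segments. In \emph{ESA}, 2022.
\bibitem{CH23} S.-W. Cheng and H.~Huang. Approximate nearest neighbor for polygonal curves under Fr\'echet distance. In \emph{ICALP}, 2023.
\bibitem{CH24} S.-W. Cheng and H.~Huang. Solving Fr\'echet distance problems by algebraic geometric methods. In \emph{SODA}, 2024.
\bibitem{DH13} A.~Driemel and S.~Har-Peled. Jaywalking your dog: Computing the Fr\'echet distance with shortcuts. \emph{SIAM J. Comput.}, 42(5), 2013.
\bibitem{DHW12} A.~Driemel, S.~Har-Peled, and C.~Wenk. Approximating the Fr\'echet distance for realistic curves in near linear time. \emph{Discrete Comput. Geom.}, 48, 2012.
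\bibitem{DP21} A.~Driemel and I.~Psarros. ANN for time series under the Fr\'echet distance. In \emph{WADS}, 2021.
\bibitem{DPS19} A.~Driemel, I.~Psarros, and M.~Schmidt. Sublinear data structures for short Fr\'echet queries. arXiv:1907.04420, 2019.
\bibitem{FF21} A.~Filtser and O.~Filtser. Static and streaming data structures for Fr\'echet distance queries. In \emph{SODA}, 2021.
\bibitem{GMMW19} J.~Gudmundsson, M.~Mirzanezhad, A.~Mohades, and C.~Wenk. Fast Fr\'echet distance between curves with long edges. \emph{Int. J. Comput. Geom. Appl.}, 29, 2019.
\bibitem{GSW23} J.~Gudmundsson, M.~P. Seybold, and S.~Wong. Map matching queries on realistic input graphs under the Fr\'echet distance. In \emph{SODA}, 2023.
\bibitem{HO26} T.~van der Horst and T.~Ophelders. A strongly-subquadratic $(3+\varepsilon)$-approximation for the Fr\'echet distance for paths in metric spaces. arXiv:2607.08893, 2026.
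\bibitem{HWZ26} H.~Huang, Z.~Wang, and S.~Zhang. Constant approximation of Fr\'echet distance in near-linear time. arXiv:2611.00240, 2026.
\bibitem{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theor. Comput. Sci.}, 348, 2005.
\end{thebibliography}

\appendix
\section{Estimating the bend (deferred proof)}\label{app:bend}

\lemBend*
\begin{proof}
Let $X$ have vertices $x_1,\dots,x_n$, and identify $\overline X$ with an interval by arclength. Let $\pi(x)$ be the point of $\overline X$ closest to $x$. In one pass we compute
\[
y_j=\max_{i\le j}\pi(x_i)\qquad\text{and}\qquad e=\max_j\|x_j-y_j\|.
\]
The points $y_j$ are non-decreasing, with $y_1=x_1$ and $y_n=x_n$. The curve through them is thus a reparametrization of $\overline X$, and $b(X)\le e$ by Observation~\ref{obs:basic}(i).

Conversely, let $z_1\le\dots\le z_n$ be partners of the vertices under an optimal matching of $X$ and $\overline X$. The map $\pi$ is $1$-Lipschitz and fixes $z_j$, so $|\pi(x_j)-z_j|\le b(X)$. Since the $z_j$ are non-decreasing, it follows that
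\[
z_j-b(X)\le\pi(x_j)\le y_j\le\max_{i\le j}\bigl(z_i+b(X)\bigr)=z_j+b(X).
\]
Hence $\|x_j-y_j\|\le\|x_j-z_j\|+|z_j-y_j|\le2b(X)$.
\end{proof}

\end{document}
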